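# A one-scale proof of non-percolation for the stable marriage of Poisson and Lebesgue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freire, Popov and Vachkovskaia proved that, in the stable allocation of $\mathbb R^d$ to a Poisson process with small appetite, the claimed set does not percolate and its complement does. The known proofs use multiscale renormalisation. We give a short proof by a single union bound, which also yields exponential decay. In a separate section, the same idea shows that the critical appetite is asymptotic to $2^{-d}$.

## 1. Introduction

Let $d\ge2$, and let $\Xi$ be a Poisson process of intensity $1$ in $\mathbb R^d$. Its points are called *centres*. An *allocation with appetite* $\alpha>0$ is a measurable map $\psi:\mathbb R^d\to\Xi\cup\{\infty,\Delta\}$ such that $\psi^{-1}(\Delta)$ is null and each *territory* $\psi^{-1}(\xi)$, $\xi\in\Xi$, has volume at most $\alpha$. A site $y$ is *claimed* if $\psi(y)\in\Xi$.

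Let $\xi$ be a centre and let $\psi(y)\notin\{\xi,\Delta\}$.

- The site $y$ *desires* $\xi$ if $\psi(y)=\infty$ or $|y-\xi|<|y-\psi(y)|$.
- The centre $\xi$ *covets* $y$ if its territory has volume less than $\alpha$ or contains a site farther from $\xi$ than $y$.

The allocation is *stable* if no pair satisfies both conditions. Hoffman, Holroyd and Peres [7] showed that a stable allocation exists and is almost surely unique up to null sets.

Let $\mathcal C$ be the closure of the set of claimed sites of a stable allocation. Let $\alpha_p(d)$ be the supremum of those $\alpha$ for which the origin almost surely lies in no unbounded connected subset of $\mathcal C$.

**Theorem 1.** *For every $d\ge2$ there is $\alpha_0>0$ such that the following hold for $0<\alpha\le\alpha_0$.*

*(i) Almost surely every connected subset of $\mathcal C$ is bounded. In particular, $\alpha_p(d)>0$.*

*(ii) Almost surely $\mathbb R^d\setminus\mathcal C$ has an unbounded connected component.*

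*(iii) For every integer $n\ge1$, the probability that $\mathcal C$ connects $0$ to the complement of $\alpha^{1/d}[-n,n]^d$ is at most $2^{-n}$.*

### Previous work

Parts (i) and (ii) are the main theorem of Freire, Popov and Vachkovskaia [5, Theorem 1.1]. They dominate $\mathcal C$ by a dependent percolation model, introduce "passable" cubes that are independent when far apart, and run an induction from scale $3\log n$ to scale $n$. Their bound on connection probabilities has order $n^d e^{-(\log n)^d}$. They also show that $\limsup_{d\to\infty}2^d\alpha_p(d)\le1$.

Gouéré [6] reproved (i) and showed that the diameter of the cluster of the origin has all moments. He deduces this from a general theorem on dependent Boolean models, proved by a recursive inequality between scales. Díaz-Pachón [3] used that theorem to obtain (i) and (ii) for random appetites. This is the simplest earlier route that I know.

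### What is new

The proof of Theorem 1, given in full in Section 2, uses no induction on scales, no localised model, and no monotonicity or uniqueness of the allocation.

Stability places each claimed site in a region with a high density of centres. A union of such regions need not have comparable density, since they may share their centres. But **a shortest chain of regions covers each point at most twice**, so its union keeps half the density. Large connected sets of that density are ruled out by counting.

The first ingredient, inequality (2) below, comes from [8, proof of Proposition 11] and is also used in [3, 5, 6]. The counting is standard for greedy lattice animals [1] and was used for sandpile percolation in [4]. The new step is to join the two by a shortest chain, in analogy with the classical fact that a minimal cover by intervals has overlap at most two.

To my knowledge, part (iii) and the lower bound in the next theorem are also new. Theorem 2 is proved in Section 3 and is not needed for Theorem 1.

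**Theorem 2.** $\displaystyle\lim_{d\to\infty}2^d\alpha_p(d)=1$.

### Conventions

Write $N(A)$ for the number of centres in $A$, $B(x,r)$ for the closed Euclidean ball, and $\pi_d$ for the volume of $B(0,1)$. Two vertices of $\mathbb Z^d$ are *∗-adjacent* if their $\ell^\infty$-distance is $1$.

The only result quoted in the proof of Theorem 1 is the usual contour fact behind Peierls arguments. It is needed only for (ii), where [5] also uses contours.

**Contour fact** [2, 11]. *Let $F\subset\mathbb Z^d$, $d\ge 2$, be finite and nearest-neighbour connected. Its exterior boundary consists of the vertices outside $F$ that have a nearest neighbour in $F$ and are joined to infinity by a nearest-neighbour path avoiding $F$. This boundary is ∗-connected.*

## 2. Proof of Theorem 1

Rescale space by $\alpha^{-1/d}$, so that the appetite is $1$ and the intensity is $\alpha$. Put
$$
\varepsilon=\frac{\min(1,\pi_d)}{2\cdot6^d},\qquad \alpha_0=(2e\cdot9^d)^{-1/\varepsilon}.
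$$

A *cell* is a cube $Q_z=z+[-\frac12,\frac12]^d$ with $z\in\mathbb Z^d$. An *animal* is a connected finite union of cells. Call $z$ and $Q_z$ *occupied* if $Q_z$ contains a claimed site, and *vacant* otherwise. The union of the occupied cells is closed, so it contains $\mathcal C$.

**Step 1.** *Every occupied cell lies in an animal $A$ with $N(A)\ge2\varepsilon\operatorname{vol}A$.*

Let $x$ be a claimed site in the cell, and put $\xi=\psi(x)$ and $r=|x-\xi|$. Suppose $|y-\xi|<r$ and $\psi(y)\ne\Delta$. Either $\psi(y)=\xi$, or $\xi$ covets $y$ and so $y$ does not desire $\xi$. In both cases
$$
y\text{ is claimed and }\ |y-\psi(y)|\le|y-\xi|<r. \tag{1}
$$
Thus almost all of $B(\xi,r)$ is allocated to centres in $B(\xi,2r)$, and
$$
\pi_dr^d\le\text{appetite}\times N(B(\xi,2r)). \tag{2}
$$
Let $A$ be the union of the cells meeting $B(\xi,2r)$. This animal contains the given cell and the centre $\xi$. Hence
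$$
N(A)\ge\max(1,\pi_dr^d),\qquad \operatorname{vol}A\le(4r+2)^d\le6^d\max(1,r^d),
$$
which proves the claim.

**Step 2.** *If $z$ and $w$ are joined by a ∗-path of occupied vertices, then $Q_z$ and $Q_w$ lie in a common animal $A$ with $N(A)\ge\varepsilon\operatorname{vol}A$.*

Applying Step 1 along the path gives animals $A_1,\dots,A_k$ with
$$
Q_z\subset A_1,\qquad Q_w\subset A_k,\qquad A_i\cap A_{i+1}\ne\emptyset,\qquad N(A_i)\ge2\varepsilon\operatorname{vol}A_i.
$$
Take such a sequence with $k$ minimal. Then $A_i\cap A_j=\emptyset$ for $j\ge i+2$, since otherwise we could delete the terms between them. So each point lies in at most two of the $A_i$. Their union $A$ is an animal, and
$$
2N(A)\ge\sum_iN(A_i)\ge2\varepsilon\sum_i\operatorname{vol}A_i\ge2\varepsilon\operatorname{vol}A.
$$

**Step 3.** *Let $E(z,n)$ be the event that $Q_z$ lies in an animal $A$ with $\operatorname{vol}A>n$ and $N(A)\ge\varepsilon\operatorname{vol}A$. If $\alpha\le\alpha_0$, then $\mathbf P(E(z,n))\le2^{-n}$.*

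An animal of $m$ cells containing $Q_z$ is determined by a ∗-walk of $2(m-1)$ steps from $z$, obtained by going around a spanning tree. So there are at most $9^{dm}$ such animals. For each of them $N(A)$ is Poisson with mean $\alpha m$. As $\alpha<1$, Markov's inequality gives
$$
\mathbf P(N(A)\ge\varepsilon m)\le\alpha^{\varepsilon m}\,\mathbf E\,\alpha^{-N(A)}=\alpha^{\varepsilon m}e^{(1-\alpha)m}\le(e\alpha^\varepsilon)^m.
$$
Therefore $\mathbf P(E(z,n))\le\sum_{m>n}(9^de\alpha^\varepsilon)^m\le2^{-n}$.

**Proof of (i) and (iii).** By Step 2, if an occupied ∗-path joins $z$ to a vertex at $\ell^\infty$-distance at least $n$, then $E(z,n)$ occurs.

Let $K\subset\mathcal C$ be connected. The occupied cells meeting $K$ form a locally finite closed cover of $K$, so their indices form a ∗-connected set. If $K$ contains $0$ and leaves $[-n,n]^d$, then $E(0,n)$ occurs. This proves (iii). If $K$ is unbounded, then $\bigcap_nE(z,n)$ occurs for some $z\in\mathbb Z^d$, which has probability zero. This proves (i).

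**Proof of (ii).** Let $e_1=(1,0,\dots,0)$. By Step 3 and the Borel–Cantelli lemma, almost surely there is $n$ such that $E(ke_1,k)$ fails for all $k>n$. Let $F$ be the nearest-neighbour component of $0$ in
$$
\{0,e_1,\dots,ne_1\}\cup\{\text{vacant vertices}\}.
$$
Suppose $F$ is finite. Its exterior boundary is occupied, and is ∗-connected by the contour fact. This boundary contains the vertices $ke_1$ and $-je_1$ just beyond the two extreme points of $F$ on the first axis, where $k>n$ and $j>0$. So $E(ke_1,k)$ occurs, a contradiction.

Hence $F$ is infinite, and there is an infinite self-avoiding nearest-neighbour path of vacant vertices. The polygonal line through them meets only vacant cells, so it is an unbounded connected subset of $\mathbb R^d\setminus\mathcal C$. ∎

The events $E(z,n)$ depend only on $\Xi$, so the conclusions hold simultaneously for all stable allocations.

## 3. A further application: proof of Theorem 2

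Write $\alpha=a2^{-d}$, and now rescale so that the appetite is $\pi_d$. The intensity measure $\mu$ then satisfies $\mu(B(x,\rho))=a(\rho/2)^d$.

### Upper bound

This argument is from [5]. If $\psi(y)=\infty$ and $\xi$ is a centre, then $\xi$ does not covet $y$. So its territory has volume $\pi_d$ and lies in $B(\xi,|y-\xi|)$, which forces $|y-\xi|\ge1$. Therefore $\mathcal C$ contains the Boolean model $\bigcup_{\xi\in\Xi}B(\xi,1)$.

Penrose [10] proved that the critical value of $a=\mu(B(0,2))$ for percolation of this Boolean model tends to $1$ as $d\to\infty$. Thus $\limsup 2^d\alpha_p(d)\le1$.

### Lower bound

Fix $a\in(0,1)$ and $b>1$ with $ab^2<1$. We show that there is no percolation when $d$ is large. Put $\delta=1/10$, $p=20^{-d}$ and $q=ae^{1-a}<1$. Note that $\mu(B(x,\delta))=ap$.

For $\xi\in\Xi$, call $B(\xi,\rho)$ *admissible* if it satisfies one row of the following table. The table also assigns a weight to each allowed radius.

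| Radius $\rho$ | Condition | Weight $w(\rho)$ |
|---|---|---|
| $b^{1/d}$ | none | $1$ |
| $2$ | another centre lies in $B(\xi,\delta)$ | $p^{1/2}$ |
| $2k^{1/d}$, for an integer $k\ge d^2$ | $N(B(\xi,\rho))\ge k$ | $(a^{-3}q^k)^{1/2}$ |

In the last row the ball has $\mu$-measure $ak$. If $Z$ is Poisson with this mean, then
$$
\mathbf P(Z\ge k-3)\le a^{k-3}\,\mathbf E\,a^{-Z}=a^{-3}q^k. \tag{3}
$$
Summing over the allowed radii gives
$$
S:=\sum_\rho\rho^{2d}w(\rho)=b^2+\Big(\frac4{\sqrt{20}}\Big)^d+a^{-3/2}4^d\sum_{k\ge d^2}k^2q^{k/2}.
$$
This tends to $b^2$ as $d\to\infty$, so $aS<1$ for large $d$.

**Admissible balls cover the claimed sites.** Let $\psi(x)=\xi$, $r=|x-\xi|$ and $k=N(B(\xi,2r))$. By (2), $r^d\le k$. If $k\ge d^2$, then $B(\xi,2k^{1/d})$ is admissible and contains $x$.

Otherwise $r\le d^{2/d}\le2$. The second row then covers $x$, unless every other centre $\eta$ has $|\eta-\xi|>\delta$. In that case, if $|y-\xi|<r$ and $\psi(y)=\eta\ne\xi$, then (1) and the parallelogram law give
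$$
\Big|y-\frac{\xi+\eta}2\Big|^2\le r^2-\frac{\delta^2}4\le r^2\Big(1-\frac{\delta^2}{16}\Big).
$$
Fewer than $d^2$ centres $\eta$ arise in this way. Comparing volumes gives
$$
r^d\le1+d^2(1-\delta^2/16)^{d/2}\,r^d.
$$
So $r^d\le b$ for large $d$, and the first row covers $x$.

**Shortest chains.** We use the Mecke formula [9, Theorem 4.4]: for measurable $f\ge0$,
$$
\mathbf E\sum_{\substack{x_1,\dots,x_n\in\Xi\\ \text{distinct}}}f(x_1,\dots,x_n;\Xi)=\int\mathbf E f\big(x_1,\dots,x_n;\Xi\cup\{x_1,\dots,x_n\}\big)\,d\mu^{\otimes n}.
$$
The expected number of admissible balls meeting $B(0,R)$ is at most $\sum_\rho\mu(B(0,R+\rho))w(\rho)^2<\infty$. Thus these balls almost surely form a locally finite family, and so they cover $\mathcal C$. Keep only the largest one at each centre.

Suppose $0$ lies in an unbounded connected subset of $\mathcal C$. Shortest paths in the intersection graph of the balls then give, for each $n$, admissible balls $B_i=B(x_i,\rho_i)$, $1\le i\le n$, with distinct centres, such that
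$$
0\in B_1,\qquad B_i\cap B_j\ne\emptyset\iff|i-j|\le1. \tag{4}
$$
It suffices to show that the expected number of such chains tends to zero.

Fix points and allowed radii satisfying (4). Let $G_i$ be the event that $B_i$ is admissible for $\Xi\cup\{x_1,\dots,x_n\}$. It depends only on $\Xi\cap B_i$. So the events with odd indices are independent, as are those with even indices, and
$$
\mathbf P\Big(\bigcap_iG_i\Big)\le\prod_i\mathbf P(G_i)^{1/2}.
$$

Call the step from $i$ to $i+1$ *short* if $|x_i-x_{i+1}|\le\delta$ and $2\in\{\rho_i,\rho_{i+1}\}$. Of the added points, $B_i$ can contain only $x_{i-1},x_i,x_{i+1}$. Hence, by (3) and $\mu(B(x_i,\delta))\le p$, we have $\mathbf P(G_i)^{1/2}\le w(\rho_i)$, unless $\rho_i=2$ and $i$ is an endpoint of a short step. Each exception costs a factor at most $p^{-1/2}$. If there are $s$ short steps, then
$$
\mathbf P\Big(\bigcap_iG_i\Big)\le p^{-s}\prod_iw(\rho_i).
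$$

Now drop the disjointness conditions in (4), and integrate this bound over $x_n,\dots,x_1$ in turn. Including the factor $p^{-1}$ for a short step, the integral over $x_{i+1}$ contributes at most
$$
a\Big(\frac{\rho_i+\rho_{i+1}}2\Big)^d+a\,\mathbf 1\big\{2\in\{\rho_i,\rho_{i+1}\}\big\}\le a(\rho_i\rho_{i+1})^d.
$$
Here we used that all radii are at least $1$ and that $(3/2)^d+1\le2^d$. The integral over $x_1$ contributes at most $a\rho_1^d$.

Summing over the radii, the expected number of chains is at most $(aS)^n$, which tends to zero. Therefore $\alpha_p(d)\ge a2^{-d}$ for all large $d$. Since $a<1$ was arbitrary, Theorem 2 follows. ∎
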